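\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\cO{\mathcal O}
\newcommand\rmd{\mathrm d}
\newcommand\rme{\mathrm e}
\newcommand\rmi{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\textsc{Integrability of geodesic flows of stationary vacuum metrics in dimension five. An application of higher order variational equations}}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider five-dimensional stationary vacuum metrics with two rotational symmetries, non-zero mass, and an asymptotically flat end which is analytic at infinity. We find all those whose geodesic flow has an additional first integral polynomial in the momenta, of any degree. If the two angular momenta have different absolute values, the metric is a Myers--Perry metric. Otherwise it belongs to a three-parameter family with symmetry group $\mathrm U(2)$, all of whose members are integrable (Theorems~\ref{thm:main} and~\ref{thm:U2}). In particular, the black rings have no such integral (Theorem~\ref{thm:ring}). The proof solves the higher variational equations along a family of complex curves by iterated integrals. At one resonant value of the energy, their logarithmic terms give differential equations for a generating function of the multipole moments, and we solve these equations.
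\end{abstract}

\noindent\textbf{key words}: Hamiltonian systems; integrability; Killing tensors; higher variational equations; black rings.

\section{Introduction}

In five dimensions, mass and angular momenta do not determine a stationary vacuum black hole. Besides the Myers--Perry metrics \cite{MP} there are black rings \cite{ER,PS} and many other solutions, see \cite{ERrev}. The Myers--Perry metrics have integrable geodesic flows. The purpose of this paper is to decide which other solutions share this property.

Write $x=(r_1\rme^{\rmi\varphi_1},r_2\rme^{\rmi\varphi_2})\in\C^2=\R^4$ and $r=|x|$. A vacuum metric with axes, invariant under translations of $(y^0,y^1,y^2)=(t,\varphi_1,\varphi_2)$, can be put in the form
\begin{equation}\label{eq:g}
g=G_{ab}\,\rmd y^a\rmd y^b+\rme^{\lambda}(\rmd r_1^2+\rmd r_2^2),
\end{equation}
where $G$ and $\lambda$ depend on $r_1,r_2$ only, see \cite{Ha}.

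\begin{definition}\label{def:end}
A Ricci-flat metric \eqref{eq:g}, defined for large $r$, is a regular end if its Cartesian components are real-analytic functions of $\bar x=x/r^2$ near $\bar x=0$, and differ from those of the Minkowski metric by $O(r^{-2})$.
\end{definition}

We assume throughout that the mass is not zero. Then
\begin{equation}\label{eq:ma}
G_{00}=-1+\frac{2m}{r^2}+O(r^{-4}),\qquad G_{0j}=\frac{2ma_jr_j^2}{r^4}+O(r^{-4}),\qquad m\ne0,
\end{equation}
see Section~\ref{ssec:exp}. The mass is proportional to $m$, and the angular momenta to $ma_1$ and $ma_2$.

The geodesic flow has four commuting integrals: $H=\frac12g^{\mu\nu}p_\mu p_\nu$, $E=-p_t$ and $L_j=p_{\varphi_j}$. Liouville integrability requires a fifth one. A \emph{Killing tensor} of rank $d$ is a first integral which is a homogeneous polynomial of degree $d$ in the momenta. We call it \emph{stationary} if it does not depend on $t$, and \emph{trivial} if it is a polynomial in $H,E,L_1,L_2$.

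The Myers--Perry metric with real parameters $m,a_1,a_2$ is
\begin{equation}\label{eq:MP}
\begin{split}
g={}&-\rmd t^2+\frac{2m}{\Sigma}\bigl(\rmd t+a_1\cos^2\theta\,\rmd\varphi_1+a_2\sin^2\theta\,\rmd\varphi_2\bigr)^2
+\Sigma\Bigl(\frac{R^2\rmd R^2}{\Xi}+\rmd\theta^2\Bigr)\\
&+(R^2+a_1^2)\cos^2\theta\,\rmd\varphi_1^2+(R^2+a_2^2)\sin^2\theta\,\rmd\varphi_2^2,
\end{split}
\end{equation}
where $\Sigma=R^2+a_1^2\sin^2\theta+a_2^2\cos^2\theta$ and $\Xi=(R^2+a_1^2)(R^2+a_2^2)-2mR^2$. We do not require that it has a horizon. It is a regular end in the coordinates $r_1+\rmi r_2=r\rme^{\rmi\theta}$, where $\rmd r/r=R\,\rmd R/\sqrt\Xi$ and $r/R\to1$.

Frolov and Stojkovi\'c \cite{FS} found a non-trivial Killing tensor of rank two for \eqref{eq:MP}. A converse is known under the much stronger assumption that a non-degenerate closed conformal Killing--Yano two-form exists \cite{HOY,KFK}. For black rings, the Hamilton--Jacobi equation separates for null geodesics of zero energy \cite{Du}, while numerical experiments show chaotic orbits \cite{IIT}. We know of no proof which excludes Killing tensors of all ranks for them. The corresponding question in four dimensions was raised by Brink \cite{Br}. It has been studied for bounded rank \cite{KM,Vo,Ko}, for a single metric \cite{MPS}, and perturbatively \cite{FH}.

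Our main result has no bound on the rank, and no assumption on the interior of the spacetime.

\begin{theorem}\label{thm:main}
Let $g$ be a regular end with $m\neq0$. Consider it for large $r$, up to a change of the coordinates $(r_1,r_2)$ and of the sign of $\varphi_2$.
\begin{enumerate}
\item If $a_1^2\ne a_2^2$, then $g$ has a non-trivial stationary Killing tensor if and only if it is the Myers--Perry metric \eqref{eq:MP}.
\item If $a_1^2=a_2^2$, then $g$ has a non-trivial stationary Killing tensor if and only if it is one of the metrics $g_{m,a,q}$ of Theorem~\ref{thm:U2}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:U2}
Let $\vartheta=\cos^2\theta\,\rmd\varphi_1+\sin^2\theta\,\rmd\varphi_2$. For all real $m,a,q$ there is a regular end
\begin{equation}\label{eq:U2}
g_{m,a,q}=-f(\rmd t+\omega\vartheta)^2+B\vartheta^2+C\Bigl(\frac{\rmd r^2}{r^2}+\rmd\theta^2+\sin^2\theta\cos^2\theta\,(\rmd\varphi_1-\rmd\varphi_2)^2\Bigr),
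\end{equation}
where $f,\omega,B,C$ are functions of $r$ and, up to $O(r^{-4})$,
\[
f=1-2m/r^2,\qquad \omega=-2ma/r^2,\qquad B-C=q/r^2 .
\]
It is invariant under $\mathrm U(2)$, and the Casimir function of $\mathrm{SU}(2)$ is a non-trivial Killing tensor commuting with $E,L_1,L_2$.
\end{theorem}

The Myers--Perry metric with $a_1=a_2=a$ is the member with $q=2ma^2$. Thus integrability alone does not characterise the Myers--Perry family, but the only exceptions owe their integral to extra isometries. Locally, the metrics \eqref{eq:U2} are among the solutions studied in \cite{DoM}, and we do not claim that they are new.

\begin{theorem}\label{thm:ring}
Every stationary Killing tensor of an Emparan--Reall black ring, or of a non-extremal Pomeransky--Sen'kov black ring, is trivial.
\end{theorem}

The method comes from Duval and Maciejewski \cite{DM}. They solve the higher variational equations of \cite{MRS} along a particular solution by iterated integrals, which they call second level integrals. The logarithmic terms of these integrals then determine the whole Taylor series of an integrable potential. A similar rigidity appears in \cite{Co}. Here the particular solutions are complex curves at infinite momentum, and the Taylor series is replaced by the multipole expansion. We do not use Galois groups. We play the logarithmic terms against the polynomial form of the integral at a resonance, in the spirit of Poincar\'e's non-integrability argument \cite{Po}.

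We do not treat metrics with fewer symmetries, ends which are not analytic at infinity, or integrals which are not polynomial in the momenta.

Section~\ref{sec:gen} describes the metric and its Killing tensors near infinity. Section~\ref{sec:res} contains the integrability conditions, see Theorem~\ref{thm:res}. Theorems~\ref{thm:U2}, \ref{thm:main} and~\ref{thm:ring} are proved in Sections~\ref{sec:U2}, \ref{sec:main} and~\ref{sec:ring}, respectively.

\section{General structure of the metric and of its integrals}\label{sec:gen}

\subsection{Expansion of the metric}\label{ssec:exp}

We treat $w=r_1+\rmi r_2$ and $z=r_1-\rmi r_2$ as independent complex variables. Thus $r^2=wz$ and $\rmd r_1^2+\rmd r_2^2=\rmd w\,\rmd z$. A prime denotes $\rmd/\rmd z$, and a dot between vectors denotes the bilinear scalar product. Put
\[
D=\diag(\rmi,r_1,r_2),\quad D_0=\diag\Bigl(\rmi,\frac w2,\frac w{2\rmi}\Bigr),\quad
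\widehat G=D^{-1}GD^{-1},\quad S=D_0^{-1}GD_0^{-1}.
\]
Up to powers of $\rmi$, the entries of $\widehat G$ and the function $\rme^\lambda$ are Cartesian components of $g$ at $\varphi_1=\varphi_2=0$. Hence they are holomorphic in $(1/w,1/z)$ near the origin. Moreover, $G$ and $\lambda$ are even in $r_1$ and in $r_2$. So they are invariant under $w\leftrightarrow z$ and under $(w,z)\mapsto(-w,-z)$, and their expansions have real coefficients.

Let $\alpha=(w^2-z^2)(\det\widehat G)^{1/2}=w^2(\det S)^{1/2}$. The vacuum equations \cite{Ha} give
\begin{gather}
(\alpha G^{-1}G_w)_z+(\alpha G^{-1}G_z)_w=0,\label{eq:G}\\
(\log\alpha)_{ww}+\tfrac14\tr(G^{-1}G_w)^2=\lambda_w(\log\alpha)_w,\qquad
(\log\alpha)_{zz}+\tfrac14\tr(G^{-1}G_z)^2=\lambda_z(\log\alpha)_z.\label{eq:con}
\end{gather}
The trace of \eqref{eq:G} is $\alpha_{wz}=0$. With $\Pi=\diag(0,1,1)$ we have
\begin{equation}\label{eq:Gw}
D_0G^{-1}G_wD_0^{-1}=S^{-1}S_w+\frac{S^{-1}\Pi S+\Pi}{w},
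\end{equation}
and \eqref{eq:G} becomes
\begin{equation}\label{eq:S}
\Bigl(\alpha S^{-1}S_w+\frac\alpha w(S^{-1}\Pi S+\Pi)\Bigr)_z+(\alpha S^{-1}S_z)_w+\frac\alpha w[S^{-1}S_z,\Pi]=0 .
\end{equation}

\begin{lemma}\label{lem:norm}
We have $\widehat G=I$ for $w=\infty$ and for $z=\infty$. After a change of $(r_1,r_2)$ which preserves Definition~\ref{def:end}, we also have $\lambda=0$ there. Finally, $\alpha=\beta(z)-\beta(w)$, where $\beta(z)=-z^2+O(z^{-2})$ is even.
\end{lemma}

\begin{proof}
The last statement follows from $\alpha_{wz}=0$, the symmetries, and $\det\widehat G\to1$ at infinity.

Let $S_0(z)=S(\infty,z)=\widehat G(\infty,z)$ and $Y=S_0^{-1}S_0'$. The coefficient of $w$ in \eqref{eq:S} is
\[
2Y+[S_0^{-1}\Pi S_0-\Pi,Y]=0.
\]
For large $z$ the matrix $S_0$ is close to $I$, so $Y=0$ and $S_0=I$. The case $z=\infty$ follows by symmetry.

The function $\lambda(\infty,z)$ is even, real on the real line, and $O(z^{-2})$. Let $\tilde z$ be the odd primitive of $\rme^{\lambda(\infty,z)}$, and let $\tilde w$ be the same function of $w$. In the coordinates $(\tilde w,\tilde z)$, the new $\lambda$ vanishes for $\tilde w=\infty$ and for $\tilde z=\infty$. The new radii have the form $r_j(1+r^{-2}h_j)$ with $h_j$ analytic in $\bar x$. Such a change preserves Definition~\ref{def:end}.
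\end{proof}

From now on we use these coordinates. The matrix $\widehat G-I$ is divisible by $1/(wz)$, which together with the symmetries gives \eqref{eq:ma}. We write
\[
S=\exp\Bigl(\frac Xw+\frac{X_2}{w^2}+\cdots\Bigr).
\]
From $\det S=\alpha^2/w^4$ we get $\tr X=0$ and $\tr X_2=2\beta$. Hence
\[
X(z)=\begin{bmatrix}-2u&v^T\\ v&uI+T\end{bmatrix},
\]
where $u$ is a scalar, $v$ is a vector, and $T$ is a symmetric traceless $2\times2$ matrix. The function $u$ is odd. With $J=\diag(1,-1)$ we have, as $z\to\infty$,
\begin{equation}\label{eq:asy}
u=\frac mz+O(z^{-3}),\qquad v=-\frac m{z^2}(\rmi a_1,a_2)+O(z^{-4}),\qquad T-2zJ\to0 .
\end{equation}
The term $2zJ$ comes from $D_0^{-1}D=\diag(1,1+z/w,1-z/w)$.

\begin{lemma}\label{lem:second}
Let $v_2$ be the vector with entries $(X_2)_{01}$, $(X_2)_{02}$. Then
\begin{gather}
\beta''=-\tfrac14\tr(X')^2=-\tfrac14\bigl(6u'^2+2v'\cdot v'+\tr (T')^2\bigr),\label{eq:beta}\\
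(X_2)_{00}=-\tfrac12v\cdot v,\qquad v_2'=-\tfrac12(T'+3u')v,\label{eq:X2}\\
\rme^\lambda=1+\frac uw+\frac1{w^2}\Bigl(\frac{u^2}8-\frac\beta2-\frac{\tr T^2}{16}\Bigr)+O(w^{-3}).\label{eq:lam}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{eq:beta} is the coefficient of $w^{-2}$ in the second equation of \eqref{eq:con}. The coefficient of $w^{-1}$ in \eqref{eq:S} is
\[
2X_2'=2\beta'\Pi+\tfrac12[[\Pi,X],X]'-\tfrac12[[X,X'],\Pi].
\]
The first row of $[[\Pi,X],X]$ is $(-2v\cdot v,\ -(T+3u)v)$. The first row of $[[X,X'],\Pi]$ is $(0,\ (T+3u)'v-(T+3u)v')$. This gives \eqref{eq:X2}. There is no constant of integration in $(X_2)_{00}$, because $S_{00}=\widehat G_{00}=1$ for $z=\infty$.

By \eqref{eq:Gw},
\[
\tfrac14\tr(G^{-1}G_w)^2=\frac2{w^2}-\frac{2u}{w^3}+\frac{\frac14\tr X^2-2\tr(\Pi X_2)+\frac12v\cdot v}{w^4}+O(w^{-5}).
\]
Here $\tr X^2=6u^2+2v\cdot v+\tr T^2$ and $\tr(\Pi X_2)=2\beta+\frac12v\cdot v$. Since $\log\alpha=2\log w+\beta/w^2+O(w^{-4})$, the first equation of \eqref{eq:con} gives
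\[
\lambda_w=-\frac u{w^2}+\frac{\beta+\frac34u^2+\frac18\tr T^2}{w^3}+O(w^{-4}),
\]
and \eqref{eq:lam} follows.
\end{proof}

The next lemma shows that $X$ is a generating function for all the multipole moments.

\begin{lemma}\label{lem:uniq}
Two regular ends with the same function $X(z)$ coincide for large $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta} they have the same $\beta$, and so the same $\alpha$. Suppose that their matrices $S$ first differ by a term $\delta(z)w^{-j}$, where $j\ge2$. The coefficient of $w^{1-j}$ in \eqref{eq:S} gives $(2-2j)\delta'=0$. The same term is the first difference between the two matrices $\widehat G$, so $\delta(\infty)=0$. Hence $\delta=0$, and the matrices $G$ are equal. Then \eqref{eq:con} determines $\lambda$.
\end{proof}

\subsection{Reduction of the geodesic equations}

We fix complex values of $E,L_1,L_2$ and restrict the flow to the level $2H=1-E^2$. Put
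\[
\ell=(2L_1,2\rmi L_2),\qquad k=(\rmi E,\ell/w),\qquad P=2p_z,\qquad \sigma=1+2E^2 .
\]
The equation of the level is
\[
4p_wp_z=\Omega:=\rme^\lambda\bigl(1-E^2-k\cdot S^{-1}k\bigr).
\]
With $w$ as the independent variable, the geodesics satisfy
\begin{equation}\label{eq:red}
\frac{\rmd z}{\rmd w}=\frac{\Omega}{P^2},\qquad \frac{\rmd P}{\rmd w}=\frac{\Omega_z}{P}.
\end{equation}
We insert $S^{-1}=I-X/w+(\frac12X^2-X_2)/w^2+\cdots$ and use Lemma~\ref{lem:second}. This gives $\Omega=1+\sum_{i\ge1}\Omega_iw^{-i}$ with
\begin{equation}\label{eq:Om}
\begin{aligned}
\Omega_1&=\sigma u,\\
\Omega_2&=\tfrac18u^2-\tfrac12\beta-\tfrac1{16}\tr T^2+E^2(4u^2+v\cdot v)+2\rmi E\,\ell\cdot v-\ell\cdot\ell,\\
\Omega_3&=\ell\cdot T\ell+2\rmi E\,\ell\cdot N+(\text{terms without }\ell).
\end{aligned}
\end{equation}
Here $N=\frac32uv-\frac12Tv+v_2$, so that
\begin{equation}\label{eq:N}
N'=\tfrac32uv'-T'v-\tfrac12Tv' .
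\end{equation}

\subsection{Killing tensors near infinity}

We use one standard fact, see \cite{Wo}. Killing tensors of a given rank are the parallel sections of a linear connection, whose coefficients are rational functions of the metric and its derivatives. So they form a finite-dimensional space, they are analytic, and they continue analytically along every path on which the metric does.

\begin{lemma}\label{lem:inv}
If a regular end has a non-trivial stationary Killing tensor, then it has one which commutes with $L_1$ and $L_2$.
\end{lemma}

\begin{proof}
Assume that all the stationary Killing tensors commuting with $L_1,L_2$ are trivial. Every stationary Killing tensor is a finite sum of eigenvectors of the rotations. If $F$ is such an eigenvector, then $F\bar F$ is a product of irreducible polynomials $Q_i(E,L_1,L_2,H)$.

Fix a point $x$. There $H=\frac12G^{ab}p_ap_b+2\rme^{-\lambda}p_wp_z$. The irreducible factors of $Q_i$, as a polynomial in the momenta, are eigenvectors of the scalings $(p_w,p_z)\mapsto(sp_w,p_z/s)$. So each of them is $p_w$, $p_z$, or a polynomial in $E,L_1,L_2,H$. Hence $Q_i$ remains irreducible unless it is proportional to $H-\frac12G^{ab}(x)p_ap_b$, and this does not happen for generic $x$.

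Thus, on an open set, $F$ is a product of some of the $Q_i$ and a function of the position. This function is a first integral, so it is constant, and $F$ is trivial.
\end{proof}

Let $F$ be a non-trivial Killing tensor of rank $d$ which commutes with $E,L_1,L_2$. Substituting $p_z=P/2$ and $p_w=\Omega/(2P)$, we obtain a first integral
\begin{equation}\label{eq:F}
F=\sum_{j=-d}^dF_j(w,z)P^j
\end{equation}
of \eqref{eq:red}, whose coefficients are polynomials in $E$ and $\ell$. It is not a function of $E$ and $\ell$ alone. Otherwise, by homogeneity, the Killing tensor would be trivial.

\begin{lemma}\label{lem:log}
For $z$ in a small disc far from the origin, the functions $F_j$ are meromorphic at $w=\infty$.
\end{lemma}

\begin{proof}
The metric is holomorphic on the complex domain $\mathcal N=\{|\bar x|<\epsilon,\ \bar x\cdot\bar x\ne0\}$. The complex quadric $x\cdot x=1$ is simply connected. So the homotopy class of a loop in $\mathcal N$ is determined by the winding number of $x\cdot x$.

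Near a real direction, use the coordinates $\varrho=1/r$ and $\eta\in S^3$, with the momenta $p_r$ and $p_\eta$. Then
\[
2H=-E^2+p_r^2+\varrho^2|p_\eta|^2+\varrho^2h(\varrho,\eta;E,p_r,\varrho p_\eta),
\]
where $h$ is holomorphic at $\varrho=0$. We ignore the variable $t$. The Hamiltonian vector field is then $\varrho^2$ times a holomorphic field, whose $\varrho$-component at $\varrho=0$ is $-p_r$. For $p_r\ne0$ its trajectories are therefore holomorphic discs parametrised by $\varrho$. A small circle in such a disc is a closed curve in the phase space along which $F$ is constant. These circles fill an open set, and $x\cdot x$ winds twice along them. Hence $F$ is unchanged by continuation along loops of winding number two. In particular, since $x\cdot x=wz$, it is unchanged when $w$ turns twice around infinity.

As $F$ is a first integral of \eqref{eq:red}, we have
\[
\partial_wF_j=-\Omega\,\partial_zF_{j+2}-(j+2)\Omega_zF_{j+2}.
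\]
If $F_{j+2}$ is meromorphic at $w=\infty$, then $F_j$ is a meromorphic function plus a multiple of $\log w$. We have just shown that this multiple vanishes. The lemma follows by descending induction on $j$.
\end{proof}

\section{Second level integrals and a resonance}\label{sec:res}

Let $u$ be holomorphic near $z=\infty$, with a simple zero there. Let $\cO$ be the ring of holomorphic functions on a disc in its domain where $u\ne0$. In this section $\Omega=1+\sum_{i\geq1}\Omega_iw^{-i}$ is any series with $\Omega_i\in\cO[[\sigma]]$ and $\Omega_1=\sigma u$.

\begin{theorem}\label{thm:res}
Assume that \eqref{eq:red} has a first integral \eqref{eq:F}, with $F_j\in\cO[[\sigma]]((1/w))$, which is not a function of $\sigma$ alone. Then the following statements hold.
\begin{enumerate}
\item $u^{-n}$ is a polynomial in $z$ for some integer $n\ge1$.
\item For $\sigma=0$, the two functions
\begin{equation}\label{eq:res}
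\frac{\Omega_2'}{u^3},\qquad \frac{\Omega_3''}{2u^5}-3\,\frac{\Omega_2'}{u^3}\,\frac{\partial_\sigma\Omega_2'}{u^3}
\end{equation}
do not depend on $z$.
\end{enumerate}
\end{theorem}

The lines $z=\text{const}$, $P=\infty$ are solutions of \eqref{eq:red}, and the expansion in powers of $1/P$ gives the variational equations of all orders along them. As in \cite{DM}, these equations are solved by iterated integrals. We first collect the residues of the integrands at $w=\infty$ in a single series $K$.

\subsection{The normal form}

Put $\{A,B\}=A_zB_P-A_PB_z$. Fix a point $z_0$ of the disc. After subtracting a function of $\sigma$, we assume that the coefficient of $w^0P^0$ in $F$ vanishes at $z_0$. We give $w,P,z,\sigma$ the weights $2,1,0,-e$, where $e\geq0$ is an integer, and we denote by $A_*$ the part of highest weight of a series $A$.

\begin{lemma}\label{lem:nf}
There are series $K=\sum_{j\ge0}k_jP^{-2j-1}$ and $\widehat F=\sum_{j\le d}f_jP^j\neq0$, with coefficients in $\cO[[\sigma]]$, such that $\{\widehat F,K\}=0$ and
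\[
k_0=\sigma u,\qquad k_1=\Omega_2',\qquad k_2\equiv\tfrac12\Omega_3''\pmod\sigma .
\]
For every $e\ge0$, the part $\widehat F_*$ is a Laurent polynomial in $P$ whose coefficients are polynomials in $z$. Its coefficient of $P^0$ vanishes at $z_0$.
\end{lemma}

\begin{proof}
The equation for $F$ is $F_w+\{F,-\Omega/P\}=0$. The substitution $z\mapsto z+w/P^2$ is canonical and preserves weights. It turns this equation into $F_w+\{F,h\}=0$, where
\[
h=-\sum_{i\ge1}\sum_{l\ge0}\frac{\Omega_i^{(l)}(z)\,w^{l-i}}{l!\,P^{2l+1}} .
\]
Call a term resonant if it is proportional to $1/w$. Consider the lowest power of $1/P$ in $h$ which has non-resonant terms, and let $\chi$ be the termwise primitive of these terms in $w$. The transformation $F\mapsto F+\{F,\chi\}+\frac12\{\{F,\chi\},\chi\}+\cdots$ replaces $h$ by $h-\chi_w$ plus iterated brackets involving $\chi$. The brackets have higher order in $1/P$. Repeating this step, we arrive at $h=-K/w$ and at a series $\widehat F$ with
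\[
w\widehat F_w=\{\widehat F,K\}.
\]
The bracket with $K$ lowers the degree in $P$. So the coefficient of $w^a$ in $\widehat F$ vanishes for every $a\ne0$. Thus $\widehat F$ does not depend on $w$, and $\{\widehat F,K\}=0$.

Take $e=0$ for a moment. A term of the Hamiltonian built from $\Omega_{i_1},\dots,\Omega_{i_s}$ has weight $-2(i_1+\dots+i_s)-1$. So the terms of $k_j$ have $i_1+\dots+i_s=j+1$, and the linear one is $\Omega_{j+1}^{(j)}/j!$. Every nonlinear term of $k_2$ contains $\Omega_1$, and hence the factor $\sigma$. A nonlinear term of $k_1$ would be a bracket of two terms $\Omega_1/(wP)$. These are resonant and never occur in $\chi_w$, so there is no such term.

For every $e\geq0$, the brackets with the functions $\chi$ lower the weight. Therefore
\[
F_*(w,z,P)=\widehat F_*(z-w/P^2,P).
\]
The series $\widehat F_*$ has finitely many powers of $P$, since its weight is fixed and its degree is at most $d$. A term $f(z)P^j$ of $\widehat F_*$ contributes $f^{(l)}(z)(-w)^lP^{j-2l}/l!$ to $F_*$, and different pairs $(j,l)$ give different monomials in $w$ and $P$. But $F$ contains no power of $P$ below $P^{-d}$. So $f$ is a polynomial. Finally, the coefficient of $P^0$ in $\widehat F_*$ is the coefficient of $w^0P^0$ in $F_*$.
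\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}

\paragraph{First Step.}
Choose $e$ so that $K_*$ contains the term $\sigma u/P$. For example, $e=0$ has this property. Let $fP^n$ be the highest power of $P$ in $\widehat F_*$. From $\{\widehat F_*,K_*\}=0$ we get $f'u+nfu'=0$. So $f$ is $u^{-n}$ times a non-zero factor independent of $z$. Since $f$ is a polynomial and $u(\infty)=0$, we have $n\ge0$. The value $n=0$ is excluded, because then $f$ vanishes at $z_0$. Hence $n\ge1$, which proves point 1.

\paragraph{Second Step.}
Put $\kappa_j=k_j/u^{2j+1}$, and let $\kappa_j^0$ be its value at $\sigma=0$. If $\kappa_j^0=0$ for all $j\geq1$, then point 2 is clear. Otherwise, let $j\ge1$ be the first index with $\kappa_j^0\ne0$, and shrink the disc so that $\kappa_j^0$ has no zeros. Take $e=2j$, and substitute $\sigma=s^{2j}$ and $P=u/(s\eta)$. After division by powers of $s$, the series $K$ and $\widehat F$ become
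\[
\Psi=\psi+s^2\psi_1+\cdots,\qquad \Phi=\phi+s\phi_1+\cdots,\qquad\text{where }\ \psi=\eta+\kappa_j^0\eta^{2j+1}.
\]
All their coefficients are Laurent polynomials in $\eta$, and the Jacobian of $(\Phi,\Psi)$ with respect to $(z,\eta)$ vanishes. By the First Step, $\phi$ has a pole at $\eta=0$ for every $z$.

Let $\eta_0(z)$ be a critical point of $\psi$. It is non-zero and non-degenerate. By the Morse lemma with parameters, there is a formal coordinate $\xi$ near it such that
\[
\Psi=c(z,s)+\xi^2,\qquad \Phi\in\cO[[\xi,s]].
\]
We claim that the critical value $c$ does not depend on $z$.

The Jacobian condition reads $2\xi\Phi_z-c_z\Phi_\xi=0$. The part of $\Phi$ which is odd in $\xi$ satisfies the same equation. If its lowest term is $\Phi_a(z,s)\xi^a$, then the coefficient of $\xi^{a-1}$ gives $c_z\Phi_a=0$. So if the claim fails, $\Phi$ is even in $\xi$.

In that case, put $s=0$ and fix $z$. We get $\phi(\eta_1)=\phi(\eta_2)$ on the branch through $(\eta_0,\eta_0)$ of the algebraic curve
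\[
\frac{\psi(\eta_1)-\psi(\eta_2)}{\eta_1-\eta_2}=0 .
\]
This identity persists on the irreducible component which contains the branch. The equation of the curve has constant leading coefficient in $\eta_2$, so this component has a point with $\eta_1=0$. There $\eta_2\ne0$, because $\psi_\eta(0)=1$. Near this point $\phi(\eta_1)$ is unbounded and $\phi(\eta_2)$ is bounded. This contradiction proves the claim.

\paragraph{Third Step.}
We have
\[
c=\frac{2j}{2j+1}\,\eta_0+s^2\psi_1(\eta_0)+\cdots,\qquad \eta_0^{2j}=-\frac1{(2j+1)\kappa_j^0}.
\]
Hence $\kappa_j^0$ is constant. If $j\ge2$, then $\kappa_1^0=0$ and $\kappa_2^0$ is constant, which gives point 2. If $j=1$, then $\psi_1=(\partial_\sigma\kappa_1)\eta^3+\kappa_2\eta^5$, with coefficients taken at $\sigma=0$. Therefore
\[
\psi_1(\eta_0)=\eta_0^5\,(\kappa_2-3\kappa_1\partial_\sigma\kappa_1)|_{\sigma=0}
\]
is constant. By Lemma~\ref{lem:nf}, this is again point 2. \qed

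\section{Metrics with symmetry group $\mathrm U(2)$ and proof of Theorem~\ref{thm:U2}}\label{sec:U2}

Every metric of the form \eqref{eq:U2} is $\mathrm U(2)$-invariant. The Casimir function of $\mathrm{SU}(2)$ commutes with $H,E,L_1,L_2$. It depends on $p_\theta$ and not on $p_r$, so it is not trivial. It remains to solve the vacuum equations.

\paragraph{First Step.}
Let a dot denote $r\,\rmd/\rmd r$, and put $h=(fBC)^{1/2}$. The Ricci tensor vanishes in the directions tangent to $r=\text{const}$ if and only if \eqref{eq:G} holds. This means that $\ddot h=4h$ and
\begin{equation}\label{eq:ode}
h\Bigl(\frac{\dot f}f+\frac{f\omega\dot\omega}B\Bigr)=\text{const},\qquad
\Bigl(\frac{hf\dot\omega}B\Bigr)^{\textstyle\cdot}=\frac{4hf\omega}C,\qquad
\bigl(h\,(\log fB)^{\textstyle\cdot}\bigr)^{\textstyle\cdot}=\frac{4h(B-f\omega^2)}C .
\end{equation}
Take the constant equal to $4m$, and put
\[
\xi=r^{-2},\qquad h=r^2(1-b\xi^2),\qquad f=\rme^U,\qquad B=r^2\rme^Y,\qquad C=h^2/(fB),
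\]
where $b$ is a parameter. Then \eqref{eq:ode} is an analytic system for $U,\omega,Y$ with a singularity of Fuchsian type at $\xi=0$.

We look for power series solutions vanishing at $\xi=0$. At order $\xi^j$, the coefficients $U_j,\omega_j,Y_j$ are found successively. They enter with the factors $-2j$, $4(j^2-1)$ and $4(j-2)(j+1)$, respectively. The second equation is an identity at order $\xi$, so $\omega_1$ is free. The first equation gives $U=-2m\xi+O(\xi^3)$. Up to $O(\xi^3)$, the third one reads
\[
4(1+b\xi^2)+8Y_2\xi^2=4(1+b\xi^2)\rme^{2Y+U}.
\]
So $Y_1=m$, and $Y_2$ is free. We obtain a formal solution for all $m,b,\omega_1,Y_2$. It converges, since formal power series solutions of an analytic system $\xi\,\rmd y/\rmd\xi=A(\xi,y)$ converge \cite{GS}.

We have $B-C=2(Y_2+b)\xi+O(\xi^2)$. We choose
\[
\omega_1=-2ma,\qquad b=\tfrac14(m^2-q),\qquad Y_2=\tfrac12q-b .
\]
The Cartesian components of $\vartheta$ are linear in $\bar x$, so the metric has the analyticity and the decay required in Definition~\ref{def:end}. The function $\lambda=\log(C/r^2)$ vanishes for $w=\infty$. Let $\nu=(1,-\rmi)$. The components of $\vartheta$ along $\rmd\varphi_1,\rmd\varphi_2$, divided by the corresponding entries of $D_0$, tend to $\nu/(2z)$ as $w\to\infty$. It follows that $\beta=-z^2-b/z^2$ and
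\begin{equation}\label{eq:dataU2}
u=\frac mz,\qquad v=-\frac{\rmi ma}{z^2}\,\nu,\qquad T=2zJ+\frac q{4z^3}\,\nu\nu^T .
\end{equation}

\paragraph{Second Step.}
By the symmetries and the First Step, the Ricci tensor has the form $\mathcal R(r)\,\rmd r^2/r^2$. The contracted Bianchi identity gives $h^2\mathcal R=\mathcal R_0$, a constant. Hence its $zz$-component is $\mathcal R_0/(4z^4w^2)+O(w^{-3})$.

Up to sign, this component is the difference of the two sides of the second equation in \eqref{eq:con}. By \eqref{eq:dataU2}, the coefficient of $w^{-2}$ in this difference is
\[
\beta''+\tfrac14\tr(X')^2=\frac{-6b+\frac32(m^2-q)}{z^4}=0 .
\]
So $\mathcal R_0=0$, and the metric is Ricci-flat. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The conditions are sufficient by \cite{FS} and Theorem~\ref{thm:U2}. Conversely, assume that $g$ has a non-trivial stationary Killing tensor.

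\subsection{Differential equations for $X$}

Near $E=\rmi/\sqrt2$ we use $\sigma$ as a coordinate in place of $E$. By Lemmas~\ref{lem:inv} and~\ref{lem:log}, Theorem~\ref{thm:res} applies for generic $\ell$. The functions \eqref{eq:res} are polynomials in $\ell$, so each of their coefficients is constant. We compute these coefficients from \eqref{eq:Om}, with $E^2=-1/2$.

The linear part of the first function gives a constant vector $c$ with $v'=u^3c$. Then the quadratic part of the second function gives a constant symmetric traceless matrix $\Lambda$ such that
\begin{equation}\label{eq:vT}
v'=u^3c,\qquad T''=u^5\Lambda .
\end{equation}

The part of the first function without $\ell$ gives
\[
\bigl(30u^2+8v\cdot v+8\beta+\tr T^2\bigr)'\in\C u^3 .
\]
We differentiate once more and use \eqref{eq:beta}. The result is
\begin{equation}\label{eq:A}
60uu''+48u'^2+16\,v\cdot v''+12\,v'\cdot v'+2\tr(TT'')\in\C\,u^2u' .
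\end{equation}

Finally, the part of $\partial_\sigma\Omega_2$ without $\ell$ is $2u^2+\frac12v\cdot v$. So the linear part of the second function gives
\[
N''-6u^2\bigl(2u^2+\tfrac12v\cdot v\bigr)'c\in u^5\C^2 .
\]
By \eqref{eq:N} and \eqref{eq:vT}, we have $N''=6u^3u'c-u^5\Lambda v-\frac32u^2(uT)'c$. Hence
\begin{equation}\label{eq:B}
18uu'c+6u^3(c\cdot v)c+u^3\Lambda v+\tfrac32(uT)'c\in u^3\C^2 .
\end{equation}

\subsection{The function $u$}

\begin{lemma}\label{lem:u}
We have $u=m(z^2-\kappa)^{-1/2}$ for some constant $\kappa$.
\end{lemma}

\begin{proof}
By point 1 of Theorem~\ref{thm:res} and by \eqref{eq:asy},
\[
u=m\prod_i(z-z_i)^{-e_i},\qquad e_i>0,\qquad \sum_ie_i=1,
\]
with distinct points $z_i$. By \eqref{eq:vT}, the functions $v$ and $T$ continue analytically along all paths avoiding these points, and \eqref{eq:A} remains true.

Suppose that $\varepsilon=e_i<1/2$ for some $i$, and let $y=z-z_i$ tend to zero along a ray. Then $u\sim u_0y^{-\varepsilon}$ with $u_0\neq0$, and $u^2=o(1/y)$. By \eqref{eq:vT}, for $l=0,1,2$ the derivatives $v^{(l)}$ and $T^{(l)}$ are $o(y^{-\varepsilon-l})$. Also $u^2u'=o(y^{-2\varepsilon-2})$. On the other hand,
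\[
60uu''+48u'^2\sim u_0^2\bigl(60\varepsilon(\varepsilon+1)+48\varepsilon^2\bigr)y^{-2\varepsilon-2},
\]
and the coefficient is not zero. This contradicts \eqref{eq:A}.

So all $e_i\ge1/2$, and $u^{-2}$ is a quadratic polynomial. It is even because $u$ is odd.
\end{proof}

\subsection{End of the proof}

From \eqref{eq:asy} and \eqref{eq:vT} we get
\begin{equation}\label{eq:c}
c=\frac2{m^2}(\rmi a_1,a_2),\qquad c\cdot c=\frac4{m^4}(a_2^2-a_1^2).
\end{equation}
The constants of integration in \eqref{eq:vT} are also fixed by \eqref{eq:asy}.

\paragraph{Case 1.}
Let $\kappa\ne0$, and put $\Delta=z^2-\kappa$. Then
\[
v=\frac{m^3}\kappa\bigl(1-z\Delta^{-1/2}\bigr)c,\qquad
T=2zJ+\frac{m^5}{3\kappa^2}\bigl((2z^2-\kappa)\Delta^{-1/2}-2z\bigr)\Lambda .
\]
Every term in \eqref{eq:A} and \eqref{eq:B} is, in a unique way, a rational function plus $\Delta^{1/2}$ times a rational function. The right-hand sides have no rational part, so the rational parts of the left-hand sides vanish. Put
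\[
\gamma=\frac{m^4\,c\cdot c}\kappa,\qquad \tau=\frac{m^8\tr\Lambda^2}{2\kappa^2}.
\]
The rational part of \eqref{eq:A} is
\[
m^2\Delta^{-3}\Bigl(168z^2+60\kappa+\gamma(48z^2+12\kappa)+\tfrac43\tau(2z^2-\kappa)\Bigr).
\]
It vanishes only for $\gamma=-4$ and $\tau=9$. By \eqref{eq:c}, this gives $\kappa=a_1^2-a_2^2$. In particular, $a_1^2\ne a_2^2$ and $c\cdot c\ne0$. The rational part of \eqref{eq:B} is
\[
-m^2z\Delta^{-2}\Bigl((18+6\gamma)c+\frac{2m^4}\kappa\Lambda c\Bigr),
\]
so $\Lambda c=3\kappa m^{-4}c$. A symmetric traceless $2\times2$ matrix is determined by a non-isotropic eigenvector and its eigenvalue. Hence $\kappa$, $c$ and $\Lambda$, and with them $X$, are determined by $m,a_1,a_2$.

\paragraph{Case 2.}
Let $\kappa=0$. Then
\[
u=\frac mz,\qquad v=-\frac{m^3}{2z^2}\,c,\qquad T=2zJ+\frac{m^5}{12z^3}\,\Lambda .
\]
The coefficients of $z^{-6}$ and $z^{-8}$ in \eqref{eq:A} are $36m^6\,c\cdot c$ and $m^{10}\tr\Lambda^2/6$. So $c\cdot c=0$, which means $a_1^2=a_2^2$, and $\tr\Lambda^2=0$. Then the coefficient of $z^{-5}$ in \eqref{eq:B} is $-m^6\Lambda c$, so $\Lambda c=0$.

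It follows that $c$ is a multiple of $\nu$, and $\Lambda$ is a multiple of $\nu\nu^T$, for one and the same vector $\nu=(1,\mp\rmi)$. Changing the sign of $\varphi_2$ if necessary, we take $\nu=(1,-\rmi)$. The entry $T_{11}$ has real coefficients. Therefore $X$ has the form \eqref{eq:dataU2}, with $a=a_1=a_2$ and $q$ real.

\paragraph{Conclusion.}
If $a_1^2=a_2^2$, we are in Case 2, and $g=g_{m,a,q}$ by Lemma~\ref{lem:uniq}. If $a_1^2\ne a_2^2$, we are in Case 1. The metric \eqref{eq:MP} with the same $m,a_1,a_2$ is a regular end with a non-trivial Killing tensor, so it also falls under Case 1. Thus it has the same function $X$, and it coincides with $g$ by Lemma~\ref{lem:uniq}. \qed

\section{Black rings and proof of Theorem~\ref{thm:ring}}\label{sec:ring}

We use the following properties of the explicit metrics, see \cite{ER,PS,ERrev,Ha}.

In the ring coordinates $(\mathsf x,\mathsf y)$, infinity is the point $\mathsf x=\mathsf y=-1$. The metric of the orbit space is conformal to $\rmd\mathsf x^2/\mathsf G(\mathsf x)-\rmd\mathsf y^2/\mathsf G(\mathsf y)$, where $\mathsf G$ is a polynomial with a simple zero at $-1$. We take $r_1/r^2$ and $r_2/r^2$ to be the same constant multiple of $\int_{\mathsf y}^{-1}(-\mathsf G)^{-1/2}$ and $\int_{-1}^{\mathsf x}\mathsf G^{-1/2}$. Then $\mathsf x$ and $\mathsf y$ are analytic in $\bar x$, and $r^2(\mathsf x-\mathsf y)$ is analytic and non-zero at $\bar x=0$. The explicit formulae, which are rational in $\mathsf x,\mathsf y$ and regular on both axes, then show that the ring is a regular end. Its mass is positive, and its angular momenta satisfy $|a_2|\le|a_1|/3$ with $a_1\ne0$.

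Let $\rho=(-\det G)^{1/2}$, and let $Z$ be its harmonic conjugate. For a ring, $G$ is analytic on the half-plane $\rho>0$. Three points divide the line $\rho=0$ into four intervals, called rods. On each rod $G$ is finite and has a constant one-dimensional kernel, and the kernels of adjacent rods are different.

Suppose that a ring has a non-trivial stationary Killing tensor. By Theorem~\ref{thm:main}, it coincides with \eqref{eq:MP} for large $r$. For the metric \eqref{eq:MP}, after a translation of $Z$, we have
\[
R^2=R_++R_-+m-\tfrac12(a_1^2+a_2^2),\qquad \cos2\theta=\frac{2Z}{R_++R_-},\qquad R_\pm^2=\rho^2+(Z\mp Z_0)^2,
\]
where $16Z_0^2=(2m-a_1^2-a_2^2)^2-4a_1^2a_2^2$. So $G$ is a rational function of $Z,R_+,R_-$. By analytic continuation, the matrix $G$ of the ring is meromorphic in $(\rho,Z)$ near every point of the line $\rho=0$ other than $Z=\pm Z_0$.

At least one of the three junctions of rods is such a point. Near it, $G(0,Z)$ is a meromorphic function of $Z$. A constant vector which lies in its kernel on one side of the junction therefore lies in its kernel on the other side. This is impossible, because the two kernels are different. \qed

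\begin{thebibliography}{99}
\small
\bibitem{Br} Brink, J.: 2008, `Spacetime encodings. II. Pictures of integrability'. \emph{Phys. Rev. D} \textbf{78}, 102002.

\bibitem{Co} Combot, T.: 2011, `Integrable homogeneous potentials of degree $-1$ in the plane with small eigenvalues'. arXiv:1110.6130.

\bibitem{DoM} Dobiasch, P. and D. Maison: 1982, `Stationary, spherically symmetric solutions of Jordan's unified theory of gravity and electromagnetism'. \emph{Gen. Relativ. Gravit.} \textbf{14}, 231--242.

\bibitem{Du} Durkee, M.: 2009, `Geodesics and symmetries of doubly spinning black rings'. \emph{Class. Quantum Grav.} \textbf{26}, 085016.

\bibitem{DM} Duval, G. and A.~J. Maciejewski: 2013, `Integrability of Hamiltonian systems with homogeneous potentials of degrees $\pm2$. An application of higher order variational equations'. arXiv:1303.5550.

\bibitem{ER} Emparan, R. and H.~S. Reall: 2002, `A rotating black ring solution in five dimensions'. \emph{Phys. Rev. Lett.} \textbf{88}, 101101.

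\bibitem{ERrev} Emparan, R. and H.~S. Reall: 2008, `Black holes in higher dimensions'. \emph{Living Rev. Relativ.} \textbf{11}, 6.

\bibitem{FH} Flanagan, \'E.~\'E. and T. Hinderer: 2007, `Evolution of the Carter constant for inspirals into a black hole: effect of the black hole quadrupole'. arXiv:0704.0389.

\bibitem{FS} Frolov, V. and D. Stojkovi\'c: 2003, `Particle and light motion in a space-time of a five-dimensional rotating black hole'. \emph{Phys. Rev. D} \textbf{68}, 064011.

\bibitem{GS} G\'erard, R. and Y. Sibuya: 1979, `\'Etude de certains syst\`emes de Pfaff avec singularit\'es'. In: \emph{Lecture Notes in Math.} \textbf{712}. Berlin: Springer, pp. 131--288.

\bibitem{Ha} Harmark, T.: 2004, `Stationary and axisymmetric solutions of higher-dimensional general relativity'. \emph{Phys. Rev. D} \textbf{70}, 124002.

\bibitem{HOY} Houri, T., T. Oota, and Y. Yasui: 2007, `Closed conformal Killing--Yano tensor and Kerr--NUT--de Sitter spacetime uniqueness'. \emph{Phys. Lett. B} \textbf{656}, 214--216.

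\bibitem{IIT} Igata, T., H. Ishihara, and Y. Takamori: 2011, `Chaos in geodesic motion around a black ring'. \emph{Phys. Rev. D} \textbf{83}, 047501.

\bibitem{Ko} Kokkinos, D.: 2026, `Killing tensors of Weyl's class'. arXiv:2608.22523.

\bibitem{KFK} Krtou\v s, P., V.~P. Frolov, and D. Kubiz\v n\'ak: 2008, `Hidden symmetries of higher-dimensional black holes and uniqueness of the Kerr--NUT--(A)dS spacetime'. \emph{Phys. Rev. D} \textbf{78}, 064022.

\bibitem{KM} Kruglikov, B.~S. and V.~S. Matveev: 2012, `Nonexistence of an integral of the 6th degree in momenta for the Zipoy--Voorhees metric'. \emph{Phys. Rev. D} \textbf{85}, 124057.

\bibitem{MPS} Maciejewski, A.~J., M. Przybylska, and T. Stachowiak: 2013, `Nonexistence of the final first integral in the Zipoy--Voorhees space-time'. \emph{Phys. Rev. D} \textbf{88}, 064003.

\bibitem{MRS} Morales-Ruiz, J.~J., J.-P. Ramis, and C. Sim\'o: 2007, `Integrability of Hamiltonian systems and differential Galois groups of higher variational equations'. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{40}, 845--884.

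\bibitem{MP} Myers, R.~C. and M.~J. Perry: 1986, `Black holes in higher dimensional space-times'. \emph{Ann. Phys.} \textbf{172}, 304--347.

\bibitem{Po} Poincar\'e, H.: 1892, \emph{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, Vol. I. Paris: Gauthier-Villars.

\bibitem{PS} Pomeransky, A.~A. and R.~A. Sen'kov: 2006, `Black ring with two angular momenta'. arXiv:hep-th/0612005.

\bibitem{Vo} Vollmer, A.: 2016, `Killing tensors in stationary and axially symmetric space-times'. arXiv:1602.08968.

\bibitem{Wo} Wolf, T.: 1998, `Structural equations for Killing tensors of arbitrary rank'. \emph{Comput. Phys. Commun.} \textbf{115}, 316--329.
\end{thebibliography}

\end{document}
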